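\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\title[Integral points and non-commutative stabilizers]
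{Integral Brauer--Manin obstructions and finite non-commutative
stabilizers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G12; Secondary 11E72, 14M17, 20G30}

\begin{document}

\begin{abstract}
We give a short proof of Demarche's theorems that the Brauer--Manin
obstruction controls neither strong approximation nor the integral Hasse
principle on homogeneous spaces whose stabilizer is a non-commutative
$p$-group. The proof changes a rational point at a single place. It works for
every finite non-commutative group and every number field.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte de deux th\'eor\`emes de Demarche sur les
points entiers des espaces homog\`enes. Elle consiste \`a modifier un point
rationnel en une seule place, et vaut pour tout groupe fini non commutatif et
tout corps de nombres.
\end{abstract}

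\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a number field and $H$ a finite group. To what extent can one
prescribe the local behaviour of an $H$-torsor over $k$ while forbidding
ramification elsewhere? Once $H$ is embedded in $G=\SL_{d,k}$, this becomes a
question of strong approximation on $X=G/H$. The latter question makes sense
for any semisimple simply connected group $G$. For connected or finite
commutative stabilizers, and under the usual non-compactness assumption on
$G$, it is answered by the Brauer--Manin obstruction, as is the question of
the existence of integral points (see \cite{CTX}, \cite{BD}).

Demarche \cite{Dem} showed that this breaks down when $H$ is non-commutative
of order $p^n$ and $k$ contains $\mu_{p^{n+1}}$. His Theorem~2.1 gives a point
of the Brauer--Manin set of $X$ that is not a limit of rational points away
from a given finite set $S_0$ of places. His Theorem~3.1 assumes in addition
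that $p\in\cO_{k,S_0}^*$ and $\Pic(\cO_{k,S_0})/p\neq0$. It asserts that some
quotient $\SL_{d,k}/H$ has a smooth homogeneous model over $\cO_{k,S_0}$ with
no integral point and no Brauer--Manin obstruction. Balestrieri \cite{Bal} and
Demeio \cite{Deo} have since shown that the \'etale Brauer--Manin obstruction
does control strong approximation on such spaces, under a non-compactness
assumption. We know of no other proof of Demarche's theorems.

In this note we reprove both statements (Theorems \ref{SA} and \ref{HP}) with
no hypothesis on $H$ other than non-commutativity, and none on $k$ or $S_0$.
The argument is as follows. By Hermite's theorem there is a place $v$ at which
the fibres of $G\to X$ over all integral points split completely. Take a local
point at $v$ whose fibre is unramified, with Frobenius a non-trivial element
of $[H,H]$. Integral points cannot approach it. On the other hand, Brauer
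classes see an unramified Frobenius only through characters of $H$, so they do
not distinguish this point from the base point.

The proof in \cite{Dem} shows instead that all Brauer classes of $X$ become
constant on an intermediate cover $G/Z$, and this is where roots of unity are
needed. By evaluating at one unramified point, we dispense with the study of
central extensions, the d\'evissage through $H/Z$ and Poitou--Tate duality.
For the integral Hasse principle we change one fibre of the obvious model,
and need neither Azumaya algebras nor Harder's theorem on $\PGL_d$-torsors.

Several ideas are borrowed. The description of $\Br(X)$ by group cohomology
and the use of the derived subgroup are in \cite{Dem}. Combining Hermite's
theorem with a completely split place is Minchev's argument that a non-trivial
\'etale cover prevents strong approximation (\cite{Min}; see
\cite[\S2]{Rap}). The principle that a non-abelian fundamental group can
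obstruct approximation in a way the Brauer group misses is due to Harari
\cite{Har}, for weak approximation. Local evaluation of Brauer classes through
the cohomology of $H$ is studied in \cite{LA} and \cite{LS}, and we claim no
novelty for the computation in Section~\ref{secBr}. The contribution of this
note is to put these ideas together.

\subsection*{Notation}
For a field $K$ of characteristic zero, $\overline K$ is an algebraic closure
and $\Gamma_K=\Gal(\overline K/K)$. We put
$\Br(X)=H^2_{\text{\'et}}(X,\Gm)$. For a finite place $v$ of a number field
$k$, the completion, its valuation ring and its residue field are $k_v$,
$\cO_v$ and $\F_v$. For archimedean $v$ we put $\cO_v=k_v$. Given a finite set
$S$ of places, $\cO_{k,S}$ consists of the elements of $k$ integral at the
finite places outside $S$, and $\A_k^S$ is the ring of adeles without
$S$-components. The set $X(\A_k)^{\Br}$ consists of the adelic points $(x_w)$
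with $\sum_w\inv_w\alpha(x_w)=0$ for all $\alpha\in\Br(X)$. It contains $X(k)$
by the reciprocity law. For $X=G/H$, we write $\pi\colon G\to X$ for the
quotient map and $o=\pi(1)$ for the base point. References to \cite{Dem} are
to the arXiv preprint.

\section{The Brauer group at an unramified point}\label{secBr}

Let $K$ be a finite extension of $\Q_p$, let $G$ be a semisimple simply
connected $K$-group, let $H$ be a finite subgroup of $G(K)$, and put $X=G/H$.
As in \cite{Dem}, we use the classical facts
\begin{equation}\label{sc}
K[G]^*=K^*,\qquad \Pic(G)=0,\qquad \Br(G)=\Br(K)
\end{equation}
(see \cite[Proposition 2.6]{CTX}).

Let $x\in X(K)$ and choose $g\in G(\overline K)$ above $x$. The formula
$\sigma(g)=g\,\varphi(\sigma)$ defines a continuous homomorphism
$\varphi\colon\Gamma_K\to H$. Its conjugacy class depends only on the
$G(K)$-orbit of $x$. We say that $x$ is \emph{of type $h$} if, for some choice
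of $g$, the homomorphism $\varphi$ is unramified and sends the Frobenius $\Fr$
to $h$. The fibre $\pi^{-1}(x)$ is then unramified, and it has a $K$-point
only if $h=1$.

\begin{prop}\label{local}
If $x\in X(K)$ is of type $h\in[H,H]$, then $\alpha(x)=\alpha(o)$ for every
$\alpha\in\Br(X)$.
\end{prop}

\begin{proof}
Subtracting a constant class, we may assume $\alpha(o)=0$. By \eqref{sc} the
class $\pi^*\alpha$ is constant, and it vanishes at $1$, so it is zero. Since
$\Pic(G)=0$, the Hochschild--Serre spectral sequence
$H^i(H,H^j(G,\Gm))\Rightarrow H^{i+j}(X,\Gm)$ shows that $\alpha$ comes from a
class $c\in H^2(H,K[G]^*)=H^2(H,K^*)$.

Let $K'/K$ be the unramified extension cut out by $\varphi$, with Galois group
$\Gamma$. The point $g\colon\Spec K'\to G$ is a $\varphi$-equivariant map of
Galois covers lying over $x\colon\Spec K\to X$. By functoriality, $\alpha(x)$
is the image of $c$ in $H^2(\Gamma,K'^*)\subset\Br(K)$. The normalized
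valuation of $K'$ extends that of $K$, so we have a commutative diagram
\[
\begin{CD}
H^2(H,K^*) @>{\mathrm{val}}>> H^2(H,\Z) @<{\sim}<< \Hom(H,\Q/\Z)\\
@V{\varphi^*}VV @V{\varphi^*}VV @V{\varphi^*}VV\\
H^2(\Gamma,K'^*) @>{\mathrm{val}}>> H^2(\Gamma,\Z) @<{\sim}<<
\Hom(\Gamma,\Q/\Z).
\end{CD}
\]
By definition, the local invariant is obtained by following the bottom row and
evaluating at $\Fr$ \cite[XIII, \S3]{Ser}. Hence $\inv\alpha(x)=\chi(h)$,
where $\chi\in\Hom(H,\Q/\Z)$ is the image of $c$ along the top row. As
$h\in[H,H]$, we have $\chi(h)=0$.
\end{proof}

\section{The Brauer--Manin obstruction and strong approximation}

Let $k$ be a number field, $G$ a semisimple simply connected $k$-group, and
$H\subset G$ a finite $k$-subgroup, not necessarily constant. Put $X=G/H$.

\begin{theo}\label{SA}
Assume that $H$ is not commutative. For every finite set $S_0$ of places of
$k$, there is a point $x\in X(\A_k)^{\Br}$ whose projection to
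$X(\A_k^{S_0})$ is not in the closure of $X(k)$.
\end{theo}

\begin{rem}
Theorem 2.1 of \cite{Dem} is the case where $H$ is constant of order $p^n$ and
$\mu_{p^{n+1}}\subset k$.
\end{rem}

\begin{proof}
Choose a finite set $S$ containing $S_0$ and the archimedean places, large
enough that over $\cO_{k,S}$ the group $G$ extends to a smooth group scheme
$\cG$ with connected fibres, $H$ to a finite \'etale subgroup scheme $\cH$,
and $\pi$ to an $\cH$-torsor $\pi\colon\cG\to\cX$ with $\cX$ smooth and
affine.

\emph{The place.} By Hermite's theorem, $k$ has only finitely many extensions
of degree at most $|H(\overline k)|$ that are unramified outside $S$. Choose
$v\notin S$ completely split in their compositum. Then, for $z\in X(k)$:
\begin{equation}\label{split}
\text{if $\pi^{-1}(z)$ is unramified outside $S$, it is a union of rational
points over $k_v$.}
\end{equation}
This applies to every $z\in\cX(\cO_{k,S})$, because $\cG\to\cX$ is finite
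\'etale. Taking $z=o$, we see that $H$ is constant over $k_v$.

\emph{The point.} Choose $h\neq1$ in the derived subgroup of
$H(k_v)=\cH(\cO_v)$, with reduction $\bar h$. By Lang's theorem there is
$\bar g\in\cG(\overline{\F}_v)$ with $\Fr(\bar g)=\bar g\bar h$. Thus
$\pi(\bar g)\in\cX(\F_v)$. Let $U_v\subset\cX(\cO_v)$ be the set of points
reducing to $\pi(\bar g)$. It is open, and non-empty by Hensel's lemma. Every
point of $U_v$ is of type $h$, since an $\cH$-torsor over $\cO_v$ is
determined by its special fibre. Define $x=(x_w)\in X(\A_k)$ by choosing
$x_v\in U_v$ and putting $x_w=o$ for $w\neq v$. By Proposition~\ref{local},
for every $\alpha\in\Br(X)$,
\[
\sum_w\inv_w\alpha(x_w)=\sum_w\inv_w\alpha(o)=0 .
\]

\emph{The neighbourhood.} The projection of $x$ lies in the open subset
\[
\prod_{w\in S\setminus S_0}X(k_w)\times U_v\times
\prod_{w\notin S\cup\{v\}}\cX(\cO_w)
\]
of $X(\A_k^{S_0})$. A rational point $z$ in this set would belong to
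$\cX(\cO_{k,S})$, so its fibre would have a $k_v$-point by \eqref{split}. This
is impossible, since $z$ would be of type $h\neq1$ at $v$.
\end{proof}

\section{The Brauer--Manin obstruction and the integral Hasse principle}

Let $k$ be a number field and $S_0$ any finite set of places. Put
$A=\cO_{k,S_0}$, $\cG=\SL_{d,A}$ and $G=\SL_{d,k}$. A \emph{homogeneous model}
of $X=G/H$ is a smooth, separated, faithfully flat $A$-scheme $\cX$ of finite
type with generic fibre $X$, together with an action of $\cG$ extending that
of $G$, such that $\cG\times_A\cX\to\cX\times_A\cX$, $(g,x)\mapsto(gx,x)$, is
faithfully flat. These conditions are Zariski-local on $\Spec A$.

\begin{theo}\label{HP}
Let $H\subset\SL_d(k)$ be a finite non-commutative subgroup containing no
scalar matrix other than $1$. Then $X=\SL_{d,k}/H$ has a homogeneous model
$\cX$ over $A$ such that
\[
\Bigl(\prod_{w\in S_0}X(k_w)\times\prod_{w\notin S_0}\cX(\cO_w)
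\Bigr)^{\Br(X)}\neq\emptyset
\qquad\text{and}\qquad \cX(A)=\emptyset .
\]
\end{theo}

\noindent\textbf{Example.} Every finite group $H$ has an embedding without
non-trivial scalars: the sum of two copies of the regular representation
consists of even permutation matrices. So Theorem~\ref{HP} contains
\cite[Theorem 3.1]{Dem}, and the Azumaya algebra in that statement may be
taken to be $M_d(A)$.

\medskip

Each $y\in X(k)$ gives a homogeneous model, as follows. Let $F_y\subset G$ be
its stabilizer. The schematic closure $\cF_y$ of $F_y$ in $\cG$ is a flat,
closed, quasi-finite subgroup scheme. Over a Dedekind ring, the fppf quotient
of a group scheme of finite type by a flat closed subgroup scheme is a scheme
\cite[Th\'eor\`eme 4.C]{Ana}. This quotient is separated and of finite type,
and it is smooth if the ambient group is
\cite[VI$_{\mathrm B}$, Proposition 9.2]{SGA3}. Hence $\cX_y:=\cG/\cF_y$ is a
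homogeneous model, its generic fibre being identified with $X$ by
$g\mapsto gy$. It has the integral point $y$.

\begin{lem}\label{orbit}
Let $H$ be as in Theorem~\ref{HP} and let $v\notin S_0$ be a finite place.
Every $G(k)$-orbit in $X(k)$ contains a point $y$ with
$\cX_y(\cO_v)=\cG(\cO_v)\,y$.
\end{lem}

\begin{proof}
Start with any $y$ in the orbit. The finitely many elements $f\neq1$ of
$F_y(\overline{k_v})$ are conjugate to elements of $H$, so they are not
scalar. For each of them, the $(1,2)$ entry of $gfg^{-1}$ is therefore a
non-zero regular function of $g\in\SL_d$. (Take a basis in which $e_2$ is not
an eigenvector of $f$ and $e_1=fe_2$.) Since $G(k)$ is Zariski-dense, we may
move $y$ so that $f_{12}\neq0$ for all these $f$. Moving $y$ by
$\mathrm{diag}(t,t^{-1},1,\dots,1)$ multiplies each $f_{12}$ by $t^2$. Taking
$t\in k^*$ with $|t|_v$ large, we arrange that $1$ is the only element of
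$F_y(\overline{k_v})$ with integral entries.

Now let $z\in\cX_y(\cO_v)$. The fibre of $\cG\to\cX_y$ over $z$ is affine,
quasi-finite and faithfully flat over the henselian ring $\cO_v$. So it has a
non-empty finite flat component, and hence a point $g$ with entries in the
ring of integers of $\overline{k_v}$. For $\sigma\in\Gamma_{k_v}$, the matrix
$g^{-1}\sigma(g)$ is integral and fixes $y$, so it equals $1$. Thus
$g\in\cG(\cO_v)$ and $z=gy$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HP}]
Choose a finite set $S$ containing $S_0$ and the archimedean places such that
$\cG\to\cX_o$ is finite \'etale over $\cO_{k,S}$. As before, choose
$v\notin S$ satisfying \eqref{split}. Let $h\in[H,H]$ have prime order $\ell$.

By the Grunwald--Wang theorem in prime degree \cite[Chapter X]{AT}, the
restriction map $H^1(k,\Z/\ell)\to H^1(k_v,\Z/\ell)$ is surjective. So there
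is a continuous homomorphism $\varphi\colon\Gamma_k\to\langle h\rangle$ that
is unramified at $v$ and sends the Frobenius to $h$. Since $H^1(k,\SL_d)=1$,
there is $g\in G(\overline k)$ with $\sigma(g)=g\,\varphi(\sigma)$ for all
$\sigma\in\Gamma_k$. Then $y=\pi(g)$ is a rational point of type $h$ at $v$.
Move $y$ in its $G(k)$-orbit as in Lemma~\ref{orbit}. Then every point of
$\cX_y(\cO_v)$ is of type $h$.

The two models $\cX_o$ and $\cX_y$ are of finite type, so the identity of $X$
extends to a $\cG$-equivariant isomorphism between them over some non-empty
open set $V\subset\Spec A\setminus\{v\}$. Use it to glue the part of $\cX_o$
over $\Spec A\setminus\{v\}$ to the part of $\cX_y$ over the open set
$V\cup\{v\}$. The result is a homogeneous model $\cX$.

The adelic point equal to $y$ at $v$ and to $o$ elsewhere is integral on
$\cX$. By Proposition~\ref{local} it pairs with $\Br(X)$ as $o$ does, so it is
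orthogonal to $\Br(X)$.

Suppose that $z\in\cX(A)$. Since $\cX$ agrees with $\cX_o$ away from $v$, the
fibre $\pi^{-1}(z)$ is unramified outside $S\cup\{v\}$. At $v$ the point $z$
is of type $h$, so this fibre is unramified at $v$ too and has no $k_v$-point.
This contradicts \eqref{split}.
\end{proof}

\begin{rem}
The stabilizers on our model are flat and quasi-finite, but not finite at $v$.
The statement of \cite[Theorem 3.1]{Dem} allows this. The construction in that
preprint is different. Its generic fibre is $\PGL_d/(H/Z)$, where
$Z\subset\mu_d$ has order $p<d$, and this variety is $\SL_d/\mu_dH$ rather
than $\SL_d/H$. The proof above gives the generic fibre $\SL_d/H$ required by
the statement.
\end{rem}

\section{An example over the rational numbers}

The group $Q_8\subset\SL_4(\Q)$ is treated in \cite[\S4]{Dem} by a computer
search among groups of order $64$. The resulting counterexample to strong
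approximation is a case of Theorem~\ref{SA}. (To apply Theorem~\ref{HP} to
this representation, add a trivial summand.) Here is a smaller example, with a
stabilizer that is not nilpotent.

Embed $H=\mathfrak S_3$ in $\SL_3(\Z)$ by $s\mapsto\mathrm{sgn}(s)P_s$, where
$P_s$ is the permutation matrix, and put $X=\SL_{3,\Q}/H$. The polynomial
$T^3-3T+1$ has discriminant $81$ and is irreducible modulo $2$. For a suitable
ordering $\theta_1,\theta_2,\theta_3$ of its roots, the matrix
\[
g=\begin{pmatrix}
1&1&1\\ \theta_1&\theta_2&\theta_3\\
\theta_1^2/9&\theta_2^2/9&\theta_3^2/9
\end{pmatrix}
\]
has determinant $1$. The Galois group permutes its columns cyclically, so
$y=\pi(g)$ belongs to $X(\Q)$.

\begin{cor}
The adelic point equal to $y$ at $2$ and to $o$ at all other places lies in
$X(\A_\Q)^{\Br}$, and its projection to the finite adeles is not in the
closure of $X(\Q)$. Moreover, $X$ has a smooth separated model $\cX$ over
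$\Z$, homogeneous under $\SL_{3,\Z}$, with
\[
\Bigl(X(\mathbf R)\times\prod_p\cX(\Z_p)\Bigr)^{\Br(X)}\neq\emptyset
\qquad\text{and}\qquad\cX(\Z)=\emptyset .
\]
\end{cor}

\begin{proof}
The group $H$ injects into $\SL_3(\F_p)$ for every $p$, so
$\SL_{3,\Z}\to\SL_{3,\Z}/H$ is finite \'etale. We may therefore take
$S=\{\infty\}$ in the proof of Theorem~\ref{SA}. By Minkowski's theorem every
prime satisfies \eqref{split}, and we take $v=2$. The point $y$ is integral at
$2$, and its type there is a $3$-cycle, which is a commutator. So we may take
$x_2=y$, which gives the first assertion. The second is Theorem~\ref{HP}.
\end{proof}

\end{document}
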